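\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bH}{\mathbf H}
\newcommand{\bX}{\mathbf X}
\newcommand{\bB}{\mathbf B}
\newcommand{\bY}{\mathbf Y}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\renewcommand{\d}{\mathrm d}
\renewcommand{\i}{\mathrm i}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\e}{\varepsilon}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cD}{\mathcal D}
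\newcommand{\cG}{\mathcal G}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\one}{\mathbf 1}

\title[Long time statistics of the stochastic Zakharov system]{Mixing and the
subsonic limit for long time statistics of the one-dimensional stochastic
Zakharov system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the weakly damped Zakharov system on an interval, with a
white-in-time force acting on the electric field only. We prove that two forced
Fourier modes make the invariant probability measure unique in the energy space,
for all positive damping rates and every sound speed. The law of each finite
energy solution converges to it at a stretched exponential rate. When enough
modes are forced, we also show that the stationary law of the electric field
converges to that of the focusing cubic Schr\"odinger equation as the sound speed
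$1/\e$ tends to infinity. Phase-invariant statistics converge uniformly in time,
faster than any negative power of $|\log\e|$. The proofs rest on a Foias--Prodi
estimate that uses only the zeroth-order damping, and on a coupling of a smooth
solution with a rough one.
\end{abstract}

\maketitle

\section{Introduction}

Given $\e>0$, we study the following system for a complex field $u(x,t)$ and a
real field $n(x,t)$, where $x\in[0,1]$ and $t\ge0$:
\begin{equation}\label{eq:Z0}
\begin{aligned}
&\d u=(\i u_{xx}-\i nu-\alpha u)\,\d t+Q\,\d W,\\
&\e^2(n_{tt}+\beta n_t)=(n+|u|^2)_{xx},\\
&u=n_x=0\ \text{ for }x\in\{0,1\},\qquad \textstyle\int_0^1n\,\d x=0.
\end{aligned}
\end{equation}
This is the damped and randomly driven form of the system introduced by Zakharov
\cite{Za} to describe Langmuir turbulence in a plasma. The unknown $u$ is the
envelope of the electric field, $n$ is the fluctuation of the ion density, and
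$1/\e$ is the ion sound speed. The constants $\alpha,\beta>0$ are damping rates.
The force $Q\,\d W$ is white in time and has finitely many Fourier modes. No noise
acts on the density.

Setting $\e=0$ gives $n=-|u|^2+\int_0^1|u|^2\d x$. A time-dependent rotation of the
phase removes the last term and leads to the focusing nonlinear Schr\"odinger (NLS)
equation
\begin{equation}\label{eq:NLS}
\d U=(\i U_{xx}+\i|U|^2U-\alpha U)\,\d t+Q\,\d W,\qquad U(0,t)=U(1,t)=0.
\end{equation}
Equation \eqref{eq:NLS} has been known to be mixing since \cite{DO}, provided that
enough modes are forced. For \eqref{eq:Z0} we know of no uniqueness result for the
invariant measure, however many modes are forced. The article has two aims. The
first is to prove that \eqref{eq:Z0} has a single stationary state, which attracts
all solutions. The second is to show that \eqref{eq:NLS} describes this state when
$\e$ is small.

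\subsection{Summary of main results}

The first result holds without any restriction on the parameters.

\begin{theorem}\label{thm:A0}
Let $\alpha,\beta,\e>0$, and let the noise act on at least the first two Fourier
modes of $u$. Then \eqref{eq:Z0} has exactly one invariant probability measure
$\nu^\e$ in the energy space. For finite energy data and bounded Lipschitz
observables, expectations converge to their $\nu^\e$-averages at the rate
$\exp(-ct^{1/12})$.
\end{theorem}

The precise statement is Theorem \ref{thm:A}. For the next two results, enough
modes are forced for \eqref{eq:NLS} to be polynomially mixing. Its invariant
measure is denoted by $\nu^0$.

\begin{theorem}\label{thm:B0}
For every $q\ge1$, the $u$-marginal of $\nu^\e$ lies within $O(|\log\e|^{-q})$ of
$\nu^0$ in a Wasserstein distance, as $\e\to0$.
\end{theorem}

\begin{theorem}\label{thm:C0}
For every $q\ge1$, finite energy data, and bounded Lipschitz observables $f$ that
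do not depend on the global phase,
\[
\sup_{t\ge0}\big|\E f(u(t))-\E f(U(t))\big|=O(|\log\e|^{-q}),\qquad\e\to0.
\]
\end{theorem}

See Theorems \ref{thm:B} and \ref{thm:C} for the details. The data need not be
well prepared, so sound waves of order one may be present.

\subsection{Previous related literature}

The deterministic periodic Zakharov system is well posed at low regularity
\cite{Bo,Ta}. With damping and a steady force it has a global attractor
\cite{Fl,GM}. Erdo\u{g}an and Tzirakis \cite{ET} showed that the nonlinear part of
its flow is smoother than the linear part. The subsonic limit on bounded time
intervals goes back to \cite{SW,AA}. Recent work on stochastic Zakharov systems
concerns the Cauchy problem and regularization by noise \cite{HRSZ}, and a subsonic
limit on bounded time intervals with noise in the wave equation \cite{BBD}.

Debussche and Odasso \cite{DO} proved polynomial mixing for \eqref{eq:NLS} by means
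of a Foias--Prodi estimate in expectation. Nguyen \cite{Ng} made this argument
uniform in the viscosity for the Ginzburg--Landau equation. He deduced the inviscid
limit of the invariant measures, and of the solutions on the whole time axis, with
a $\log\log$ rate. Mixing for NLS on the line is proved in \cite{NP}. For bounded
noise, exponential mixing is known for NLS \cite{CXZZ,CXZ} and for the
Korteweg--de Vries equation \cite{CXZZ2}.

For Brownian forcing of a fixed finite rank, the parabolic theory begins with
\cite{HM}. The works closest to Theorem \ref{thm:A0} are those of Liu and Lu
\cite{LL}, who obtain a spectral gap for the cubic wave equation, and of Liu, Lu and
Shi \cite{LLS}, who obtain polynomial mixing for the defocusing cubic NLS on
$\mathbb T^3$. Their criteria assume that the Lyapunov function has compact
sublevel sets in the topology used for coupling. This fails for the energy in our
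setting. In addition, the nonlinearity of \eqref{eq:Z0} loses a derivative.

\subsection{Methodology of the proofs}

We take the overall scheme from \cite{Ng}, which builds on \cite{DO}. High
frequencies are contracted by the zeroth-order damping alone, once the oscillating
nonlinear interactions have been integrated by parts in time. Two solutions are
then kept coupled as long as a cumulative energy stays below a linear budget.
Finally, mixing turns a singular limit on bounded time intervals into a limit on
$[0,\infty)$.

In \cite{Ng,DO} the integration by parts takes the form of a corrected energy for
the difference of two solutions. Here we perform it in Fourier variables, as in
\cite{ET}, and treat the noise with the Young integral formulation of \cite{CG}. We
work in $H^{3/4}\times L^2\times L^2$, where the H\"older regularity of Brownian
paths is enough to recover the lost derivative. The outcome is Lemma \ref{lem:FP}:
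the linearized flow is a contraction plus a compact operator.

The noise does not reach the determining modes directly, so the Girsanov coupling
of \cite{Ng,DO} is not available. Instead we cancel the compact part by a small
finite-dimensional shift of the Wiener path. This device comes from \cite{Sh,KNS}
for bounded noise and from \cite{LiLL,LL,LLS} for Gaussian noise. The required
density of directions is proved by a quadratic variation argument in the spirit of
\cite{MP}.

The shift can be built only along smooth solutions that stay in a compact set. We
therefore make the coupling asymmetric. The first solution is smooth, and it alone
determines the budget. The second has finite energy and only needs to stay close
to the first. A decomposition of the budget into excursions gives the stretched
exponential rate.

Section \ref{sec:results} contains the setting and the main statements. Section
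\ref{sec:apriori} gives the pathwise and moment estimates. Mixing is proved in
Section \ref{sec:mixing} and the subsonic limit in Section \ref{sec:limit}. Appendix
\ref{app:NLS} records what we need about \eqref{eq:NLS}, and Appendix
\ref{app:shift} contains a lemma on shifts of the Wiener measure.

\section{Assumptions and main results}\label{sec:results}

\subsection{Functional settings and assumptions}

Define the ion velocity $v$ by $\e n_t=-v_x$ and $v(0,t)=v(1,t)=0$. Then
\eqref{eq:Z0} becomes
\begin{equation}\label{eq:Z}
\d u=(\i u_{xx}-\i nu-\alpha u)\,\d t+Q\,\d W,\quad
n_t=-\frac{v_x}{\e},\quad v_t=-\frac{(n+|u|^2)_x}{\e}-\beta v.
\end{equation}
We extend $u,v$ to odd functions, and $n$ to an even function, of period $2$. Let
$\bH^{a,b}$ be the real Hilbert space of such triples
$z=(u,n,v)\in H^a\times H^b\times H^b$, with $n,v$ real and $n$ of mean zero. We use
\[
\bX=\bH^{1,0},\qquad \bB=\bH^{3/4,0},\qquad
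\bY_\sigma=\bH^{\sigma+1/2,\sigma},\qquad \bY=\bY_4 .
\]
The energy space is $\bX$, and $\bY_{1/4}\subset\bB\subset\bY_0$. The norm of
$L^2(0,1)$ is $\|\cdot\|$. We write $e_k=\sqrt2\sin k\pi x$, and $\Pi_M$ is the
projection onto frequencies at most $M$.

\begin{assumption}\label{as:Q}
For some $N\ge2$ and $\lambda_1,\dots,\lambda_N>0$,
\[
QW=\sum_{k=1}^N\lambda_ke_k\,(W_{2k-1}+\i W_{2k}),
\]
where $W$ is a standard Brownian motion in $\mathbb R^{2N}$.
\end{assumption}

We identify $QW$ with $(QW,0,0)=\sum_l\sigma_lW_l$. Let $\Omega$ be the closure in
$C^{9/20}([0,1];\mathbb R^{2N})$ of the smooth paths vanishing at $0$. It is a
separable Banach space and carries the Wiener measure. Put
\begin{align*}
Lz&=\big(\i u_{xx}-\alpha u,\ -\e^{-1}v_x,\ -\e^{-1}n_x-\beta v\big),\\
F(z,z')&=\big(-\tfrac\i2(nu'+n'u),\ 0,\ -\e^{-1}\Re(\bar uu')_x\big).
\end{align*}
The form $F$ is symmetric and bounded from $\bB\times\bB$ to $\bH^{0,-1}$. The group
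$S(t)=e^{tL}$ acts on each Fourier mode separately. Since the zero mode of $(n,v)$
is absent, there is $q_0\in(0,1)$ such that $S(t)$ has norm at most $Cq_0^t$ on
every $\bH^{a,b}$ for $t\ge0$. On $\bB$ and $\bY$ we pass to the equivalent norms
$\sup_{t\ge0}q_0^{-t}\|S(t)z\|_{\bH^{a,b}}$. For these norms,
\begin{equation}\label{eq:S}
\|S(t)\|\le q_0^t,\qquad t\ge0.
\end{equation}

\begin{definition}
A solution of \eqref{eq:Z} on $[0,T]$ with datum $z\in\bB$ is a function $z(\cdot)$
such that $t\mapsto S(-t)z(t)$ belongs to $C^{9/20}([0,T];\bB)$ and
\[
z(t)=S(t)z+\int_0^tS(t-r)F(z(r),z(r))\,\d r+\int_0^tS(t-r)Q\,\d W(r).
\]
The last integral is defined for each path by integration by parts.
\end{definition}

\subsection{Stretched exponential mixing}

\begin{theorem}\label{thm:A}
Let $\alpha,\beta,\e>0$, and let Assumption \ref{as:Q} hold.

1. For every $z\in\bX$, almost surely, \eqref{eq:Z} has a unique global solution,
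and it is locally bounded in $\bX$. These solutions define a Markov semigroup
$P_t$ on $\bX$.

2. The semigroup has a unique invariant probability measure $\nu^\e$, and
$\nu^\e(\bY)=1$. There are $c,C>0$ such that
\begin{equation}\label{eq:mix}
\Big|P_tf(z)-\int f\,\d\nu^\e\Big|\le C\,e^{C\|z\|_\bX^2}\,e^{-ct^{1/12}},
\qquad z\in\bX,\ t\ge0,
\end{equation}
for every $f$ satisfying $|f(z)-f(z')|\le\|z-z'\|_\bB\wedge1$.
\end{theorem}

\begin{remark}
The constants in \eqref{eq:mix} depend on $\e$, and the exponent $1/12$ has not been
optimized. The condition $N\ge2$ is needed in Lemma \ref{lem:dense}. For $N=1$, the
states with $u$ and $n$ symmetric, and $v$ antisymmetric, about $x=1/2$ form an
invariant subspace.
\end{remark}

\subsection{Subsonic limit $\e\to0$}

Let $\mathrm{Lip}$ be the set of functions $f$ on $H^1_0(0,1)$ with
$|f(u)-f(u')|\le\|u-u'\|\wedge1$. We call $f$ phase invariant if
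$f(e^{\i\theta}u)=f(u)$ for all real $\theta$. We write $u^\e(t;z)$ for the first
component of the solution of \eqref{eq:Z}, and $U(t;u)$ for the solution of
\eqref{eq:NLS}.

\begin{assumption}\label{as:M}
There is a probability measure $\nu^0$ on $H^1_0(0,1)$ such that, for all $q\ge1$,
$f\in\mathrm{Lip}$, $u\in H^1_0$ and $t\ge0$,
\[
\Big|\E f(U(t;u))-\int f\,\d\nu^0\Big|\le C_q(1+\|u\|_{H^1}^6)(1+t)^{-q}.
\]
\end{assumption}

By \cite{DO}, this holds when $N$ is large enough; see Theorem \ref{thm:DO}. The
threshold on $N$ does not involve $\beta$ or $\e$.

\begin{theorem}\label{thm:B}
Under Assumptions \ref{as:Q} and \ref{as:M}, for every $q\ge1$ and all small $\e$,
\[
\sup_{f\in\mathrm{Lip}}\Big|\int f(u)\,\nu^\e(\d z)-\int f\,\d\nu^0\Big|
\le\frac{C_q}{|\log\e|^q}.
\]
\end{theorem}

\begin{theorem}\label{thm:C}
Under the same assumptions, let $q,R\ge1$. For all small $\e$, all
$z=(u,n,v)$ with $\|z\|_\bX\le R$, and all phase invariant $f\in\mathrm{Lip}$,
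\[
\sup_{t\ge0}\big|\E f(u^\e(t;z))-\E f(U(t;u))\big|\le\frac{C_{q,R}}{|\log\e|^q}.
\]
\end{theorem}

\section{A priori estimates}\label{sec:apriori}

The letters $c,C$ stand for positive constants whose values may vary, and
$a\lesssim b$ means $a\le Cb$. In Sections \ref{sec:apriori} and \ref{sec:mixing}
they may depend on $\e$ unless we say otherwise.

We begin with the estimate that recovers the lost derivative. For
$0\le s\le t\le1$, set
\[
I_{s,t}(y,y')=\int_s^tS(-r)F\big(S(r)y,S(r)y'\big)\,\d r .
\]

\begin{lemma}\label{lem:bil}
For every $\sigma\ge0$,
\begin{equation}\label{eq:bil}
\|I_{s,t}(y,y')\|_{\bY_{\sigma+1/4}}\lesssim(t-s)^{3/5}
\big(\|y\|_\bB\|y'\|_{\bY_\sigma}+\|y\|_{\bY_\sigma}\|y'\|_\bB\big).
\end{equation}
Moreover, for every $y\in\bB$ the operator $I_{s,t}(y,\cdot)$ is compact on $\bB$.
\end{lemma}

\begin{proof}
Expand in the functions $e^{\i\pi kx}$. Each term of $I_{s,t}$ involves two
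Schr\"odinger frequencies $k,m$ and a wave frequency $j=k-m$. We have $j\ne0$,
because $n$ has mean zero and the last component of $F$ is a derivative.

The damping is a bounded perturbation. Hence, on the $j$-th wave mode, $S(r)$ is
the undamped group times a matrix that is bounded in $C^1([-1,1])$ uniformly in
$j$. All time integrals therefore have the form
$\int_s^tb(r)e^{\pm\i r\varpi}\d r$, with $b$ bounded in $C^1$ and
\[
\varpi=\pi^2j\,\big(k+m\pm(\pi\e)^{-1}\big).
\]
They are bounded by $C\min(t-s,|\varpi|^{-1})\lesssim(t-s)^{3/5}\omega$, where
$\omega=\la\varpi\ra^{-2/5}$. Since $k+m=j+2m$, we have:
\begin{itemize}
\item[(a)] if $|m|<|k|/4$ or $|m|<|j|/4$, then $|j|\asymp|k|$ and
$\omega\lesssim|j|^{-4/5}$;
\item[(b)] if $|m|>|j|$, then $\omega\lesssim(|j||m|)^{-2/5}$.
\end{itemize}
Let $\mu$ be $\omega$ times the Sobolev weight of the output, divided by the
weights of the two inputs. For the wave component, $\mu$ also includes the factor
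$|j|$ from the derivative. By the Cauchy--Schwarz inequality, it suffices to bound
$\sum\mu^2$ uniformly in the output frequency.

\emph{Schr\"odinger component.} The output has frequency $k$ and is measured in
$H^{\sigma+3/4}$. If $|j|\ge|m|$, put the wave input in $H^\sigma$ and the other
input in $H^{3/4}$. Then $\mu\lesssim\la k\ra^{3/4}\la m\ra^{-3/4}\omega$. For
$|m|<|k|/4$, (a) gives $\mu\lesssim\la m\ra^{-3/4}$, which is square summable. For
$|m|\ge|k|/4$ we have $\mu\lesssim\omega$. For fixed $k$, $\varpi$ is a quadratic
polynomial in $j$ with real roots and leading coefficient $-\pi^2$. So
$\sum_j\omega^2\lesssim\sum_{l\ge1}l^{-8/5}$.

If $|j|<|m|$, put the wave input in $L^2$ and the other input in
$H^{\sigma+1/2}$. Then $\mu\lesssim\la k\ra^{1/4}\omega$ and $|k|\le2|m|$. Thus (b)
gives $\mu^2\lesssim|j|^{-4/5}|m|^{-3/10}\le|j|^{-11/10}$.

\emph{Wave component.} The output has frequency $j$ and is measured in
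$H^{\sigma+1/4}$. By symmetry assume $|k|\ge|m|$, and put these two inputs in
$H^{\sigma+1/2}$ and $H^{3/4}$. Then
$\mu\lesssim|j|^{3/4}\la m\ra^{-3/4}\omega$. For $|m|<|j|/4$, (a) gives
$\mu\lesssim\la m\ra^{-3/4}$. For $|m|>|j|$, (b) gives
$\mu^2\lesssim|j|^{7/10}|m|^{-23/10}$, whose sum over these $m$ is bounded. In the
remaining range $\mu\lesssim\omega$. The numbers $j+2m\pm(\pi\e)^{-1}$ are
$2$-separated, so
\[
\sum_{|m|\le|j|}\omega^2\lesssim1+|j|^{-4/5}\sum_{1\le l\le3|j|}l^{-4/5}\lesssim1 .
\]
This proves \eqref{eq:bil}.

By \eqref{eq:bil} with $\sigma=0$ and density, it suffices to prove compactness
when $y$ has finitely many modes. Let $y'$ range over the unit ball of $\bB$. The
wave component of $I_{s,t}(y,y')$ is bounded in $H^{1/4}$. In the Schr\"odinger
component, either $m$ or $j$ is a frequency of $y$. In the first case
$\omega\lesssim\la k\ra^{-4/5}$, and the term is bounded in $H^{4/5}$. In the second
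case $\omega\lesssim\la k\ra^{-2/5}$, and the term is bounded in $H^{3/4+2/5}$.
Compactness follows.
\end{proof}

Let $\cO$ be the set of $(z,W)\in\bB\times\Omega$ for which a solution exists on
$[0,1]$. On $\cO$ we define
\begin{equation}\label{eq:A}
\Phi(z,W)=z(1),\qquad A(z,W)=1+\|W\|_\Omega+\sup_{t\le1}\|z(t)\|_\bB,\qquad
\Xi=C_*A^7 .
\end{equation}
The constant $C_*\ge1$ is fixed in the next lemma. We write $z^M$ for the Galerkin
approximation, which solves the equation with $\Pi_MF$ in place of $F$ and has
datum $\Pi_Mz$, for $M\ge N$.

\begin{lemma}\label{lem:path}
1. Solutions exist locally, are unique, and continue as long as they stay bounded
in $\bB$. The set $\cO$ is open, and $\Phi:\cO\to\bB$ is of class $C^1$. For a
suitable $C_*$, the following holds. If $(z,W)\in\cO$ and
$d=\|z'-z\|_\bB+\|W'-W\|_\Omega$ satisfies $d\,e^{\Xi(z,W)}\le1$, then
$(z',W')\in\cO$ and
\begin{equation}\label{eq:lip}
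\sup_{t\le1}\|z'(t)-z(t)\|_\bB\le\tfrac12e^{\Xi(z,W)}d .
\end{equation}

2. If $(z,W)\in\cO$ and $z\in\bY$, then $z(\cdot)\in C([0,1];\bY)$ and
\begin{equation}\label{eq:smooth}
\|\Phi(z,W)\|_\bY\le q_0^{1/2}\|z\|_\bY+CA(z,W)^{129}.
\end{equation}

3. On every compact interval of existence, $z^M\to z$ uniformly in $\bB$.
\end{lemma}

\begin{proof}
We use the sewing lemma \cite[Lemma 4.2]{FH}. It says that if a Banach-valued
function satisfies $\|a_{s,t}-a_{s,r}-a_{r,t}\|\le K(t-s)^{\theta}$ for
$s\le r\le t$, with $\theta>1$, then its Riemann sums over $[s,t]$ converge, and the
limit differs from $a_{s,t}$ by at most $C_\theta K(t-s)^\theta$.

Let $\|\cdot\|_{\tau,E}$ be the supremum norm plus the $9/20$-H\"older seminorm for
$E$-valued paths on $[0,\tau]$, where $\tau\le1$. Apply the sewing lemma to
$a_{s,t}=I_{s,t}(y(s),y'(s))$ with $\theta=3/5+9/20$. The Riemann sums converge in
$\bH^{0,-1}$ to
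\[
\cI(y,y')(t)=\int_0^tS(-r)F\big(S(r)y(r),S(r)y'(r)\big)\,\d r .
\]
So \eqref{eq:bil} shows that $\cI(y,y')$ is $3/5$-H\"older in
$\bY_{\sigma+1/4}$, and
\begin{equation}\label{eq:young}
\|\cI(y,y')\|_{\tau,\bY_{\sigma+1/4}}\lesssim\tau^{3/20}
\big(\|y\|_{\tau,\bB}\|y'\|_{\tau,\bY_\sigma}
+\|y\|_{\tau,\bY_\sigma}\|y'\|_{\tau,\bB}\big).
\end{equation}

1. For $y(t)=S(-t)z(t)$ the equation reads
\[
y=z+\cI(y,y)+Z,\qquad Z(t)=\int_0^tS(-r)Q\,\d W(r),
\]
and $\|Z\|_{\tau,\bY}\lesssim\|W\|_\Omega$. Suppose that
$\|z\|_\bB+\|W\|_\Omega\lesssim A$. Let $1/\tau$ be an integer comparable to a large
multiple of $A^7$, so that $\tau^{3/20}A$ is small. By \eqref{eq:young} with
$\sigma=0$, the right-hand side is a contraction on a ball
$\|y\|_{\tau,\bB}\le CA$. The fixed point is a $C^1$ function of $(z,W)$, with
Lipschitz constant at most some $C_0$ independent of $A$. The same estimate on
shorter intervals gives uniqueness. Now iterate over $1/\tau$ intervals. The
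iteration applies to $z'(\cdot)$ as long as it stays within distance $1$ of
$z(\cdot)$. This proves part 1.

2. By \eqref{eq:young} with $\sigma=15/4$, the Picard iterates satisfy
$\|y\|_{\tau,\bY}\lesssim\|z\|_\bY+A$, and so does their limit. Interpolate
$\bY_{15/4}$ between $\bY_0$ and $\bY$. Then \eqref{eq:S} and Young's inequality give
\begin{align*}
\|z(\tau)\|_\bY&\le q_0^\tau\|z\|_\bY+CA+CA^{17/16}(\|z\|_\bY+A)^{15/16}\\
&\le q_0^{\tau/2}\|z\|_\bY+CA^{17}\tau^{-15}.
\end{align*}
Iterating $1/\tau$ times gives \eqref{eq:smooth}.

3. With $y^M(t)=S(-t)z^M(t)$, we have
\[
y^M-y=\Pi_M\big(\cI(y^M,y^M)-\cI(y,y)\big)-(1-\Pi_M)\big(z+\cI(y,y)\big).
\]
The last term tends to zero uniformly in time and is bounded in
$C^{3/5}([0,\tau];\bB)$. Hence it tends to zero in $\|\cdot\|_{\tau,\bB}$. The
contraction estimate gives $y^M\to y$ on $[0,\tau]$, and we iterate.
\end{proof}

We next derive moment bounds. Let $a(x)=\int_0^xn$. Following the deterministic
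theory \cite{Fl}, we add a small cross term to the Hamiltonian and set
\begin{equation}\label{eq:E}
\cE(z)=\|u_x\|^2+\int_0^1n|u|^2\d x+\tfrac12\|n\|^2+\tfrac12\|v\|^2
-\delta_0\e\int_0^1av\,\d x+K_0\|u\|^6 .
\end{equation}
We also put $G=(1+\cE)^{1/3}$ and $V=e^{\kappa G}$.

\begin{lemma}\label{lem:mom}
Fix $\e_0>0$. There are $\delta_0,K_0,\kappa>0$ such that the following holds for
$\e\le\e_0$, with constants independent of $\e$. We have
\begin{equation}\label{eq:coer}
\cE(z)\asymp\|u_x\|^2+\|n\|^2+\|v\|^2+\|u\|^6 .
\end{equation}
For $z\in\bX$ the solution is almost surely global, and for all $t,T,r\ge0$,
\begin{align}
\E V(z(t))&\le e^{-t}V(z)+C,\label{eq:V}\\
\P\Big(\sup_{t\le T}G(z(t))>r\Big)&\le\big(V(z)+CT\big)e^{-\kappa r}.\label{eq:tail}
\end{align}
For $W=0$ the solution is global and $\cE(z(t))\le e^{-ct}\cE(z)$.
\end{lemma}

\begin{proof}
Since $\|u\|_{L^4}^4\lesssim\|u\|^3\|u_x\|$, for each $\eta>0$ we have
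\begin{equation}\label{eq:GN}
\Big|\int n|u|^2\Big|\le\eta\big(\|n\|^2+\|u_x\|^2\big)+C_\eta\|u\|^6 .
\end{equation}
Also $\|a\|\le\|n\|$. This gives \eqref{eq:coer} if $\delta_0\e_0\le1/4$ and $K_0$ is
large.

We first compute with $z^M$. Without damping and noise, the sum of the first four
terms of \eqref{eq:E} is conserved, and so is $\|u\|$. Since $a_t=-v/\e$ and $a$
vanishes at $0$ and $1$,
\[
-\e\frac{\d}{\d t}\int av=\|v\|^2-\|n\|^2-\int n|u|^2+\e\beta\int av .
\]
Apart from the It\^o correction, the drift of $\cE$ is therefore
\[
-2\alpha\|u_x\|^2-(\beta-\delta_0)\|v\|^2-\delta_0\|n\|^2-6\alpha K_0\|u\|^6
-(2\alpha+\delta_0)\int n|u|^2+\delta_0\e\beta\int av .
\]
Choose $\delta_0$ with $\delta_0(1+\e_0^2\beta^2)\le\beta/2$. Then use
\eqref{eq:GN} and take $K_0$ large. The expression is at most $-c\cE$, which is the
required decay when $W=0$.

The It\^o correction is $O(1+\|n\|+\|u\|^4)$. The noise coefficients are
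$O(\|u\|+\|n\|\|u\|+\|u\|^5)$, hence $O((1+\cE)^{5/6})$. Since $G$ is a concave
function of $\cE$,
\[
\d G\le(-cG+C)\,\d t+\d\mathcal M,\qquad\d\la\mathcal M\ra\le CG\,\d t,
\]
for a local martingale $\mathcal M$. For small $\kappa$, the drift of $V$ is at most
$\kappa V(-cG/2+C)\le-V+C$. This gives \eqref{eq:V} for $z^M$. The maximal
inequality for the nonnegative supermartingale $V(z^M(t))+C(T-t)$ gives
\eqref{eq:tail} for $z^M$.

By Fatou's lemma, $\liminf_M\sup_{t\le T}\cE(z^M(t))$ is almost surely finite. Parts
1 and 3 of Lemma \ref{lem:path} then show that the solution exists on $[0,T]$. The
functional $\cE$ is lower semicontinuous on $\bB$, and $\cE(\Pi_Mz)\to\cE(z)$. So all
the bounds pass to the limit.
\end{proof}

Uniqueness and the independence of Brownian increments give the Markov property.
This proves part 1 of Theorem \ref{thm:A}. We note from \eqref{eq:coer} that
\begin{equation}\label{eq:G}
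\|z\|_\bX^{2/3}\lesssim G(z)\lesssim1+\|z\|_\bX^2 .
\end{equation}

We close the section with the Foias--Prodi estimate. For $(z,W)\in\cO$, let
$J_{s,t}$ be the propagator of the linearized equation
\begin{equation}\label{eq:lin}
\xi'=L\xi+2F(z(t),\xi).
\end{equation}
By \eqref{eq:young}, this equation is well posed in the same class as \eqref{eq:Z}.
The operators $J_{s,t}$ are uniformly bounded on $\bB$. They are strongly
continuous, because $\|S(s-t)J_{s,t}-1\|\lesssim(t-s)^{9/20}$. Duhamel's formula
holds for forces in $C([0,1];\bB)$, by Fubini's theorem and uniqueness. In
particular, for smooth $h$,
\begin{equation}\label{eq:DPhi}
D_z\Phi=J_{0,1},\qquad D_W\Phi\,h=\int_0^1J_{s,1}Qh'(s)\,\d s .
\end{equation}

\begin{lemma}\label{lem:FP}
For $(z,W)\in\cO$, the operator $J_{0,1}-S(1)$ is compact on $\bB$.
\end{lemma}

In particular, for each $\eta>0$ there is $M$ such that
$\|J_{0,1}\xi\|_\bB\le(q_0+\eta)\|\xi\|_\bB$ whenever $\Pi_M\xi=0$.

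\begin{proof}
The function $\mathcal J(t)=S(-t)J_{0,t}$ is $9/20$-H\"older in operator norm. The
sewing lemma, applied in the space of bounded operators on $\bB$, gives
\[
\mathcal J(1)-1=2\lim\sum_iI_{t_i,t_{i+1}}\big(y(t_i),\mathcal J(t_i)\,\cdot\,\big),
\qquad y(t)=S(-t)z(t),
\]
with convergence in operator norm. Each term is compact by Lemma \ref{lem:bil}.
\end{proof}

\section{Stretched exponential mixing of \eqref{eq:Z}}\label{sec:mixing}

\subsection{Proof of Theorem \ref{thm:A}}

We work at integer times. Let $W^k\in\Omega$ be the increment of the noise on
$[k,k+1]$, so that $z_{k+1}=\Phi(z_k,W^k)$. A second chain $z_k'$ is driven by
increments $W'^k$. The first chain starts in $\bY$ and the second in $\bX$. The
argument has three steps.

\emph{Step 1.} The two chains come close to each other, with $z_k$ in a fixed ball
of $\bY$, after a time with exponential moments.

\emph{Step 2.} When they are close, a small shift of the noise contracts their
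distance, provided that $(z_k,W^k)$ lies in a compact set $\Gamma$.

\emph{Step 3.} The contraction gained on $\Gamma$ outweighs the expansion outside
it, except on an event of small probability.

By \eqref{eq:tail}, \eqref{eq:G} and Fernique's theorem,
\begin{equation}\label{eq:Atail}
\P\big(A(z,W)>r\big)\le CV(z)e^{-cr^{2/3}} .
\end{equation}
Hence $\E A^{129}\lesssim V(z)$. Define
\[
\widetilde V(z,z')=\|z\|_\bY+C_1V(z)+V(z').
\]
If $C_1$ is large, \eqref{eq:smooth} and \eqref{eq:V} give $\lambda_0<1$ and $C_2$
such that, for every coupling of the two chains,
\begin{equation}\label{eq:drift}
\E\widetilde V(z_k,z_k')\le\lambda_0^k\widetilde V(z,z')+C_2,\qquad k\ge0.
\end{equation}
We now state one result for each step. Their proofs are in Section \ref{sec:aux}.

\begin{lemma}\label{lem:hit}
There is a closed ball $K\subset\bY$ with the following property. For each
$\delta\in(0,1]$ there is $R_\delta$ such that, when both chains are driven by the
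same noise, the first time $\tau\ge1$ at which $(z_k,z_k')$ belongs to
\[
\cD_\delta=\{(z,z'):z\in K,\ V(z')\le R_\delta,\ \|z-z'\|_\bB\le\delta\}
\]
satisfies $\E e^{c_\delta\tau}\le C_\delta\widetilde V(z,z')$.
\end{lemma}

Let $\Omega_0\subset\Omega$ be the set of paths whose quadratic covariations along
dyadic partitions satisfy $[W_l,W_m]_t=\delta_{lm}t$ for all $t$. It has full Wiener
measure. Put
\[
q_1=(3+q_0)/4,\qquad c_1=|\log q_1|/4 .
\]
Given $\Gamma\subset\cO$, define $g=\log q_1$ on $\Gamma$ and $g=\Xi$ on
$\cO\setminus\Gamma$.

\begin{proposition}\label{prop:step}
Let $\Gamma\subset\cO\cap(\bY\times\Omega_0)$ be compact in $\bB\times\Omega$. There
are $\delta_\Gamma\in(0,1]$ and $C_\Gamma$ with the following property. For
$z,z'\in\bX$ with $d=\|z-z'\|_\bB\le\delta_\Gamma$, there are a coupling $(W,W')$ of
two Wiener paths and an event $\mathcal S$, depending measurably on $(z,z')$, such
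that $\P(\mathcal S^c)\le C_\Gamma d$ and
\[
\|\Phi(z',W')-\Phi(z,W)\|_\bB\le d\,e^{g(z,W)}
\quad\text{on }\mathcal S\cap\{d\,e^{g(z,W)}\le1\}.
\]
\end{proposition}

\begin{proposition}\label{prop:budget}
The set $\Gamma$ can be chosen so that $g_{[k]}=\sum_{i<k}g(z_i,W^i)$ satisfies
\[
\P\big(g_{[k]}>b-c_1k\big)\le Ce^{-c(b+k)^{1/12}}
\qquad\text{for all }z\in K,\ k\ge1,\ b\ge0.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:A}, part 2]
Write $\rho(t)=t^{1/12}$, which is subadditive. Fix $\Gamma$ as in Proposition
\ref{prop:budget}. Let $b>0$ and $\delta'\le\delta_\Gamma$, and put
$\delta=\delta'e^{-b}$. Start from $(z,z')\in\cD_\delta$, and apply Proposition
\ref{prop:step} at each step until the stopping time
\[
\tau_1=\min\{k\ge1:\ g_{[k]}>b-c_1k,\ \text{or $\mathcal S$ fails at step }k-1\}.
\]
By induction,
\begin{equation}\label{eq:close}
\|z_k-z_k'\|_\bB\le\delta e^{g_{[k]}}\le\delta'e^{-c_1k},\qquad k<\tau_1 .
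\end{equation}
Indeed, if $k+1<\tau_1$, then the distance $d$ at time $k$ is at most
$\delta_\Gamma$, and $d\,e^{g(z_k,W^k)}\le\delta e^{g_{[k+1]}}\le1$. The two
propositions give
\[
\P(\tau_1=k)\le Ce^{-c\rho(b+k)}+C_\Gamma\delta'e^{-c_1(k-1)} .
\]
Fix $b$ large and $\delta'$ small, so that $\P(\tau_1<\infty)\le1/2$.

After $\tau_1$, use the same noise for both chains. Let $\tau_2>\tau_1$ be the next
visit to $\cD_\delta$, with $\tau_2=\infty$ if $\tau_1=\infty$. For small $s_0>0$,
the Cauchy--Schwarz inequality, Lemma \ref{lem:hit} and \eqref{eq:drift} give
\[
\E\big[\one_{\tau_2<\infty}e^{s_0\rho(\tau_2)}\big]
\le C\sum_{k\ge1}e^{s_0\rho(k)}\,\P(\tau_1=k)^{1/2}
\big(\E\widetilde V(z_k,z_k')\big)^{1/2}\le C,
\]
uniformly on $\cD_\delta$. Since $\P(\tau_2<\infty)\le1/2$, H\"older's inequality
gives $s\in(0,c_1)$ with
\begin{equation}\label{eq:renew}
\E\big[\one_{\tau_2<\infty}e^{s\rho(\tau_2)}\big]\le3/4 .
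\end{equation}

Let $m(k)\le1$ be the supremum of $|P_kf(z)-P_kf(z')|$ over
$(z,z')\in\cD_\delta$ and over $f$ as in the theorem. Each of $W^k$ and $W'^k$ is a
Wiener path independent of the joint past. So the strong Markov property at
$\tau_2$ and \eqref{eq:close} give
\[
|P_kf(z)-P_kf(z')|\le e^{-c_1k}+\P(k<\tau_2<\infty)
+\E\big[\one_{\tau_2\le k}\,m(k-\tau_2)\big].
\]
By \eqref{eq:renew}, the numbers $m^*_k=\max_{i\le k}e^{s\rho(i)}m(i)$ satisfy
$m_k^*\le2+\frac34m_k^*$. Thus $m(k)\le8e^{-s\rho(k)}$.

Now start from $(0,z')$ with any $z'\in\bX$, and wait until the pair enters
$\cD_\delta$. Lemma \ref{lem:hit} yields
\begin{equation}\label{eq:two}
|P_kf(z')-P_kf(0)|\le CV(z')e^{-c\rho(k)} .
\end{equation}
Therefore $P_1$ has at most one invariant probability measure on $\bX$.

For existence, give $\bX$ the topology of $\bB$; the Borel sets are unchanged. Then
$P_1$ is Feller, because $\Phi$ is continuous on the open set $\cO$, and
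$(z,W)\in\cO$ almost surely for each $z\in\bX$. Balls of $\bY$ are compact in this
topology. By \eqref{eq:drift} and the Krylov--Bogoliubov argument, $P_1$ has an
invariant measure $\nu^\e$ with $\int(\|z\|_\bY+V)\,\d\nu^\e<\infty$. Each
$P_t^*\nu^\e$ is invariant for $P_1$, and so equals $\nu^\e$.

Integrating \eqref{eq:two} against $\nu^\e$ gives
$|P_kf(z)-\int f\,\d\nu^\e|\le CV(z)e^{-c\rho(k)}$. For $t=k+t'$ with $t'\in[0,1)$,
write $P_tf=P_{t'}P_kf$ and use \eqref{eq:V} and \eqref{eq:G}. This proves
\eqref{eq:mix}.
\end{proof}

\subsection{Proof of the auxiliary results}\label{sec:aux}

\begin{proof}[Proof of Lemma \ref{lem:hit}]
Let $K$ be the closed ball of $\bY$ centered at $0$ with radius
$1+3^{129}C/(1-q_0^{1/2})$, where $C$ is the constant in \eqref{eq:smooth}. Put
$R_1=2C_2/(1-\lambda_0)$, and suppose first that $\widetilde V(z,z')\le R_1$.

By Lemma \ref{lem:mom}, the two solutions without noise are bounded in $\bB$, and
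have norm at most $\delta/4$ after some integer time $T_0$. Fix an integer
$T>T_0$. By \eqref{eq:lip} there is $\eta\in(0,1]$ with the following property. If
$\|W^k\|_\Omega\le\eta$ for all $k<T$, then both solutions stay within $\delta/4$ of
the noiseless ones on $[0,T]$.

On this event $\|z_T-z_T'\|_\bB\le\delta$. Moreover, $A(z_k,W^k)$ is at most
$C(R_1)$ for $k<T_0$, and at most $3$ for $T_0\le k<T$. By \eqref{eq:smooth},
$z_T\in K$ if $T$ was chosen large enough. The event has a positive probability,
which we call $2p$. By \eqref{eq:V}, we can choose $R_\delta$ with
$\P(V(z_T')>R_\delta)\le p$. Hence
\[
\P\big((z_T,z_T')\in\cD_\delta\big)\ge p\qquad\text{if }\widetilde V(z,z')\le R_1 .
\]

Let $\Psi=\widetilde V+2C_2/p$. By \eqref{eq:drift}, the expectation of
$(\Psi\one_{\cD_\delta^c})(z_T,z_T')$ is at most
\[
\lambda_0\widetilde V+\Big(1-\frac p2\Big)\frac{2C_2}p\ \text{ if }\widetilde V\le R_1,
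\qquad
\frac{1+\lambda_0}2\widetilde V+\frac{2C_2}p\ \text{ if }\widetilde V>R_1 .
\]
Since $\widetilde V\ge1$, both quantities are at most $\lambda\Psi$ for some
$\lambda<1$. Thus $\P(\tau>jT)\le\lambda^j\Psi(z,z')$, and the lemma follows.
\end{proof}

For Proposition \ref{prop:step} we must know that the noise reaches every
direction, including those of the unforced wave equation.

\begin{lemma}\label{lem:dense}
If $(z,W)\in\cO\cap(\bY\times\Omega_0)$, then the vectors $D_W\Phi(z,W)h$, with $h$
smooth, are dense in $\bB$.
\end{lemma}

\begin{proof}
Let $\Lambda\in\bB^*$ vanish on these vectors. For a path $\xi$, put
$\psi_\xi(s)=\Lambda J_{s,1}\xi(s)$. Suppose that
$\xi\in C^1([0,1];\bB)\cap C([0,1];\bH^{3,1})$. Then $\xi$ solves \eqref{eq:lin} with
a force in $C([0,1];\bB)$. By Duhamel's formula, $\psi_\xi$ is $C^1$ and
\begin{equation}\label{eq:psi}
\psi_\xi'(s)=\Lambda J_{s,1}\big(\xi'(s)-L\xi(s)-2F(z(s),\xi(s))\big).
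\end{equation}
Let $\cG$ be the space of time-independent trigonometric polynomials $\xi\in\bB$
with $\psi_\xi\equiv0$. By \eqref{eq:DPhi}, it contains every $\sigma_l$.

Take $\xi\in\cG$. By \eqref{eq:psi},
\begin{equation}\label{eq:R1}
\Lambda J_{s,1}\big(L\xi+2F(z(s),\xi)\big)=0\qquad\text{for all }s .
\end{equation}
Write $z(s)=\hat z(s)+\sum_l\sigma_lW_l(s)$. Part 2 of Lemma \ref{lem:path} and the
equation give $\hat z\in C([0,1];\bY)\cap C^1([0,1];\bH^{5/2,3})$. Then
\eqref{eq:R1} becomes
\[
\psi_{L\xi+2F(\hat z,\xi)}(s)+2\sum_lW_l(s)\,\psi_{F(\sigma_l,\xi)}(s)=0 .
\]
All the functions $\psi$ in this identity are $C^1$, by \eqref{eq:psi}. Since
$W\in\Omega_0$, the quadratic variation of the left-hand side is
$4\sum_l\int_0^1\psi_{F(\sigma_l,\xi)}^2\,\d s$. Therefore
\begin{equation}\label{eq:R2}
F(\sigma_l,\xi)\in\cG\qquad\text{for all }l .
\end{equation}

These two rules have the following consequences.
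\begin{itemize}
\item[(i)] If $(e_j,0,0)\in\cG$, then $(0,0,(e_1e_j)_x)\in\cG$, by \eqref{eq:R2}.
\item[(ii)] If $(0,0,\varphi)\in\cG$, then $(0,\varphi_x,0)\in\cG$. This follows from
\eqref{eq:R1}, since $F(z,(0,0,\varphi))=0$.
\item[(iii)] If $(0,\varphi,0)\in\cG$, then $(\theta e_1\varphi,0,0)\in\cG$ for all
$\theta\in\mathbb C$, by \eqref{eq:R2}.
\end{itemize}
We have $e_1e_j=\cos((j-1)\pi x)-\cos((j+1)\pi x)$. So $e_1(e_1e_j)_{xx}$ is a
nonzero multiple of $e_{j+2}$ plus a combination of $e_1,\dots,e_j$. Starting from
$j=1,2$, induction gives $(\theta e_j,0,0)\in\cG$ for all $j$ and $\theta$. By
density, $\Lambda J_{s,1}$ vanishes on all vectors $(\varphi,0,0)\in\bB$.

Now let $(0,\varphi,0)\in\cG$. The vector $F(z,(0,\varphi,0))$ has only a first
component, so \eqref{eq:R1} gives $(0,0,\varphi_x)\in\cG$. Together with (ii), this
shows that the space $\{\varphi:(0,0,\varphi)\in\cG\}$ is stable under
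$\partial_x^2$. Hence it contains each sine mode that occurs in one of its
elements. By (i), it contains every $e_k$. By (ii), $\cG$ also contains every
$(0,\cos k\pi x,0)$ with $k\ge1$. Thus $\cG$ is dense in $\bB$, and taking $s=1$ gives
$\Lambda=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:step}]
Put $\eta=(1-q_0)/4$, so that $q_1=q_0+3\eta$. Fix a point $\gamma\in\Gamma$. By
\eqref{eq:S} and Lemmas \ref{lem:FP} and \ref{lem:dense}, there is a finite set
$H_\gamma$ of smooth paths with the following property. For each unit vector
$\xi\in\bB$, some $h\in H_\gamma$ satisfies
\[
\|D\Phi(\gamma)(\xi,h)\|_\bB\le q_0+\eta .
\]
Let $h_\gamma(\xi)$ be the first such element. Since $D\Phi$ is continuous, $\gamma$
has a neighborhood $O_\gamma\subset\cO$ on which
\begin{equation}\label{eq:loc}
\|D\Phi(z,W)(\xi,h_\gamma(\xi))\|_\bB\le q_0+2\eta\qquad\text{for all unit }\xi .
\end{equation}
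Cover $\Gamma$ by finitely many of these neighborhoods, indexed by $i$. Let $H$ be
the span of the sets $H_i$, and let $M_0$ bound the norms of their elements.

By compactness there is $r>0$ such that each ball of radius $2r$ centered in
$\Gamma$ lies in $\cO$, and $D\Phi$ varies on it by at most $\eta/(1+M_0)$. Choose
Lipschitz functions $\chi_i\ge0$ on $\bB\times\Omega$, supported in $O_i$ and within
distance $r$ of $\Gamma$. We require that $\chi=\sum_i\chi_i$ is at most $1$, and
equal to $1$ on $\Gamma$. Put $\delta_\Gamma=1\wedge r/(1+M_0)$. The case $d=0$ is
trivial. For $0<d\le\delta_\Gamma$, let
\[
\xi=(z'-z)/d,\qquad h(W)=d\sum_i\chi_i(z,W)\,h_i(\xi).
\]

Suppose that $\chi(z,W)>0$. By \eqref{eq:lip}, $\|D_z\Phi\|\le e^\Xi/2$. Taylor's
formula and \eqref{eq:loc} give
\[
\|\Phi(z',W+h(W))-\Phi(z,W)\|_\bB
\le d\,\big(\chi\,(q_0+2\eta)+(1-\chi)\tfrac12e^\Xi+\eta\big).
\]
The right-hand side equals $q_1d$ on $\Gamma$. It is at most $d\,e^\Xi$ in all cases,
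since $\Xi\ge1$. If $\chi(z,W)=0$, then $h(W)=0$, and \eqref{eq:lip} gives the bound
$d\,e^\Xi$ whenever $d\,e^\Xi\le1$.

The map $h:\Omega\to H$ has supremum and Lipschitz constant $O(d)$. By Lemma
\ref{lem:shift}, the law of $W+h(W)$ is within $C_\Gamma d$ of the Wiener measure in
total variation. Take a maximal coupling of $W+h(W)$ with a Wiener path $W'$, and
put $\mathcal S=\{W'=W+h(W)\}$. The map $h$ is Borel in $(z,z',W)$, so the coupling
can be chosen measurably in $(z,z')$ \cite[Section 1.2]{KS}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:budget}]
Let $z\in K$, and let $T_1$ be the first return time of $z_k$ to $K$. Lemma
\ref{lem:hit}, with $z'=z$ and $\delta=1$, gives $\P(T_1>k)\le Ce^{-ck}$. By
\eqref{eq:Atail} and \eqref{eq:V},
\[
\P\Big(\max_{i<k}A(z_i,W^i)>k^{3/2}\Big)\le Cke^{-ck}.
\]
Put $\Sigma=\sum_{i<T_1}\Xi(z_i,W^i)$. Outside these two events,
$\Sigma\le C_*k^{23/2}$. Hence
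\begin{equation}\label{eq:Sigma}
\sup_{z\in K}\E\exp\big(c\,\Sigma^{1/12}\big)<\infty .
\end{equation}
This bound does not involve $\Gamma$.

\emph{Choice of $\Gamma$.} For a compact set $\Omega_1\subset\Omega_0$ and $R\ge1$, let
\[
\Gamma=\{(z,W)\in\cO:\ \|z\|_\bY\le R,\ W\in\Omega_1,\ A(z,W)\le R\}.
\]
This set is compact in $\bB\times\Omega$, since it is closed by \eqref{eq:lip}. Let
$\mathcal B$ be the event that $(z_i,W^i)\notin\Gamma$ for some $i<T_1$. For every $k$,
\[
\P(\mathcal B)\le\P(T_1>k)+\sum_{i<k}\P\big((z_i,W^i)\notin\Gamma\big).
\]
By \eqref{eq:drift} and \eqref{eq:Atail}, we can make $\P(\mathcal B)$ as small as we
wish, uniformly on $K$. We choose first $k$, and then $R$ and $\Omega_1$.

Put $\zeta=\sum_{i<T_1}(g(z_i,W^i)+2c_1)$. Since $|g+2c_1|\le2\Xi$, the sum $\zeta$
and all its partial sums are bounded in absolute value by $2\Sigma$. Outside
$\mathcal B$ we have $\zeta=-2c_1T_1\le-2c_1$. Therefore, for a suitable $\Gamma$,
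\begin{equation}\label{eq:mean}
\E\zeta\le-2c_1\big(1-\P(\mathcal B)\big)
+2(\E\Sigma^2)^{1/2}\P(\mathcal B)^{1/2}\le-c_1 .
\end{equation}

\emph{The tail bound.} Let $\zeta_j,\Sigma_j$ be the corresponding quantities for
the $j$-th excursion from $K$. By the strong Markov property, they satisfy
\eqref{eq:Sigma} and \eqref{eq:mean} conditionally on the earlier excursions. Put
$r=(b+c_1k)/2$; we may assume $r\ge1$. At most $k$ excursions are complete at time
$k$, so
\[
g_{[k]}+2c_1k\le\max_{0\le i\le k}\sum_{j\le i}\zeta_j+2\max_{j\le k+1}\Sigma_j .
\]
If $g_{[k]}>b-c_1k$, the left-hand side exceeds $2r$. By \eqref{eq:Sigma}, the event
$2\max_{j\le k+1}\Sigma_j>r$ has probability at most $C(k+1)e^{-cr^{1/12}}$.

For the other term we use the classical truncation for heavy-tailed sums. Let
$\lambda=c'r^{-11/12}$. On $\{\zeta\le r\}$ we have
$\lambda\zeta\le c'|\zeta|^{1/12}$. Since $e^x\le1+x+x^2e^{x^+}$,
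\[
\E\big[e^{\lambda\zeta}\one_{\zeta\le r}\big]
\le1+\lambda\E\zeta+\lambda^2\E\big[\zeta^2e^{c'|\zeta|^{1/12}}\big]\le1
\]
when $c'$ is small. So $\prod_{j\le i}e^{\lambda\zeta_j}\one_{\zeta_j\le r}$ is a
supermartingale. The probability that some partial sum $\sum_{j\le i}\zeta_j$
exceeds $r$, while all its terms are at most $r$, is therefore bounded by
$e^{-\lambda r}=e^{-c'r^{1/12}}$. Adding the two bounds proves the proposition.
\end{proof}

\section{Subsonic limit as $\e\to0$}\label{sec:limit}

In this section $\e$ is small, and all constants are independent of $\e$. From
Section \ref{sec:apriori} we use only the bounds of Lemma \ref{lem:mom} and
\eqref{eq:G}, with $\e_0=1$. Put
\[
\ell=|\log\e|^{1/12}.
\]

\subsection{Proof of Theorem \ref{thm:B}}

The main ingredient is a comparison on $[0,\ell]$. We prove it at the end of this
subsection.

\begin{proposition}\label{prop:finite}
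Let $z=(u,n,v)$ satisfy $\|z\|_\bX\le\ell$, and let $f\in\mathrm{Lip}$ be phase
invariant. Then
\[
\sup_{t\le\ell}\big|\E f(u^\e(t;z))-\E f(U(t;u))\big|\le Ce^{-\ell}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $z$ be a random initial datum, independent of the noise, with $\E V(z)\le R_0$.
By \eqref{eq:G},
\[
\P(\|z\|_\bX>\ell)\le R_0e^{-c\ell^{2/3}},\qquad \E\|u\|_{H^1}^6\le CR_0 .
\]
Let $f\in\mathrm{Lip}$ be phase invariant. Proposition \ref{prop:finite} and
Assumption \ref{as:M} give, for every $q\ge1$,
\begin{equation}\label{eq:key}
\Big|\E f(u^\e(\ell;z))-\int f\,\d\nu^0\Big|\le C_qR_0\,\ell^{-12q}
=C_qR_0|\log\e|^{-q}.
\end{equation}

We have $\int V\,\d\nu^\e<\infty$ by the proof of Theorem \ref{thm:A}. Integrating
\eqref{eq:V} then gives $\int V\,\d\nu^\e\le C$ uniformly in $\e$. Taking $z$ with law
$\nu^\e$ in \eqref{eq:key} proves the theorem for phase invariant $f$.

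The law of $QW$ is invariant under multiplication by $e^{\i\theta}$. Both $\nu^\e$
and $\nu^0$ are limits of the laws of solutions starting from $0$, so they are
invariant under $u\mapsto e^{\i\theta}u$. A general $f\in\mathrm{Lip}$ can therefore
be replaced by its average over $\theta$, which also belongs to $\mathrm{Lip}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:finite}]
Let $(u(t),n(t),v(t))$ solve \eqref{eq:Z}. Define
\[
p=n+|u|^2-\|u\|^2,\qquad\phi(t)=\int_0^t\|u(s)\|^2\d s,\qquad w=e^{\i\phi}u .
\]
By L\'evy's theorem, $Q\widetilde W=\int_0^\cdot e^{\i\phi}Q\,\d W$ has the same law
as $QW$. Moreover,
\[
\d w=(\i w_{xx}+\i|w|^2w-\i pw-\alpha w)\,\d t+Q\,\d\widetilde W .
\]
Let $U$ solve \eqref{eq:NLS} with the noise $\widetilde W$ and the same initial
datum. Since $f(u(t))=f(w(t))$, it suffices to compare $w$ with $U$.

Let $r=C_3\ell^3$, and let $\tau$ be the minimum of $\ell$ and the first time that
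$\|z(t)\|_\bX+\|U(t)\|_{H^1}$ exceeds $r$. If $C_3$ is large, \eqref{eq:tail},
\eqref{eq:G} and Lemma \ref{lem:NLS} give $\P(\tau<\ell)\le Ce^{-\ell}$.

The noise cancels in the equation for $w-U$. Put $\varphi=\Im(w\overline U)$. For
$t\le\tau$, the $L^2$ energy identity and the embedding $H^1\subset L^\infty$ give
\begin{equation}\label{eq:gron}
\|w(t)-U(t)\|^2\le Cr^2\int_0^t\|w-U\|^2\d s
+2\Big|\int_0^t\!\!\int_0^1p\varphi\,\d x\,\d s\Big| .
\end{equation}

The function $p$ need not be small, but it oscillates rapidly in time. Let $b$ be
the primitive of $v$ with mean zero. The last equation of \eqref{eq:Z} gives
\[
p=-\e(b_t+\beta b).
\]
On the other hand, It\^o's formula yields
\begin{align*}
\d\varphi={}&\Big(\partial_x\Re(w_x\overline U-w\overline U_x)
+(|w|^2-|U|^2-p)\Re(w\overline U)-2\alpha\varphi\Big)\d t\\
&+\Im\big(\overline U\,Q\,\d\widetilde W+w\,\overline{Q\,\d\widetilde W}\big).
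\end{align*}
Up to time $\tau$, the functions $b$ and $\varphi$ are bounded in $H^1$, while $b_t$
and the drift of $\varphi$ are bounded in $H^{-1}$. The product rule, justified by
mollifying in $x$, gives
\[
\int_0^t\!\!\int_0^1p\varphi\,\d x\,\d s
=-\e\Big[\int_0^1b\varphi\,\d x\Big]_0^t+\e\int_0^t\la b,\d\varphi\ra
-\e\beta\int_0^t\!\!\int_0^1b\varphi\,\d x\,\d s .
\]
Here $|\int b\varphi|\lesssim r^3$. After one integration by parts in $x$, the drift
of $\la b,\d\varphi\ra$ is $O(r^5)$. Its noise coefficients are $O(r^2)$. By Doob's
inequality,
\[
\E\sup_{t\le\tau}\Big|\int_0^t\!\!\int_0^1p\varphi\,\d x\,\d s\Big|\le C\e\ell r^5 .
\]
Gronwall's inequality in \eqref{eq:gron} now gives
\[
\E\sup_{t\le\tau}\|w-U\|^2\le C\e\,\ell^{16}e^{C\ell^7}\le\e^{1/2}
\]
for small $\e$, because $\e=e^{-\ell^{12}}$. Hence
$\E[\|w(t)-U(t)\|\wedge1]\le\e^{1/4}+Ce^{-\ell}\le Ce^{-\ell}$ for all $t\le\ell$.
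\end{proof}

\subsection{Proof of Theorem \ref{thm:C}}

Take $\e$ so small that $\ell\ge R$. For $t\le\ell$, the claim follows from
Proposition \ref{prop:finite}. Let $t>\ell$. By \eqref{eq:V} and \eqref{eq:G}, we
have $\E V(z(t-\ell))\le C_R$. Apply the Markov property and \eqref{eq:key} with the
datum $z(t-\ell)$. This gives
\[
\Big|\E f(u^\e(t;z))-\int f\,\d\nu^0\Big|\le C_{q,R}|\log\e|^{-q}.
\]
Since $t>\ell$, Assumption \ref{as:M} gives the same bound with $U(t;u)$ in place of
$u^\e(t;z)$. The triangle inequality completes the proof. \qed

\appendix

\section{Estimates on the Schr\"odinger equation \eqref{eq:NLS}}\label{app:NLS}

Equation \eqref{eq:NLS} is globally well posed in $H^1_0(0,1)$ \cite{DO}. The next
statement is the main result of \cite{DO}; see also \cite[Appendix A]{Ng}.

\begin{theorem}\label{thm:DO}
For all $\alpha,B>0$ there is $N_1$ with the following property. Suppose that
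Assumption \ref{as:Q} holds with $N\ge N_1$ and $\sum_{k\le N}k^6\lambda_k^2\le B$.
Then \eqref{eq:NLS} has a unique invariant probability measure $\nu^0$ on $H^1_0$.
For every $q\ge1$ and every $f$ with $|f(u)-f(u')|\le\|u-u'\|_{H^1}\wedge1$,
\[
\Big|\E f(U(t;u))-\int f\,\d\nu^0\Big|\le C_q(1+\|u\|_{H^1}^6)(1+t)^{-q}.
\]
\end{theorem}

\begin{lemma}\label{lem:NLS}
For $u\in H^1_0$ and $T,r\ge0$,
\[
\P\Big(\sup_{t\le T}\|U(t;u)\|_{H^1}>r\Big)
\le C\big(e^{C\|u\|_{H^1}^2}+T\big)e^{-cr^{2/3}} .
\]
\end{lemma}

\begin{proof}
Let $\cE_0=\|U_x\|^2-\frac12\|U\|_{L^4}^4+K_0\|U\|^6$. For large $K_0$, it is
comparable to $\|U_x\|^2+\|U\|^6$. Its drift is at most
\[
-2\alpha\|U_x\|^2+2\alpha\|U\|_{L^4}^4-6\alpha K_0\|U\|^6+C(1+\|U\|^4)\le-c\cE_0+C .
\]
Its noise coefficients are $O(\|U\|+\|U\|\|U\|_{L^4}^2+\|U\|^5)$, hence
$O((1+\cE_0)^{5/6})$. The proof of \eqref{eq:tail} now applies to
$\exp(\kappa(1+\cE_0)^{1/3})$ with $\kappa$ small.
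\end{proof}

\section{Auxiliary estimate on shifts of the Wiener measure}\label{app:shift}

Estimates of the following kind appear in \cite{Sh,KNS,LL}.

\begin{lemma}\label{lem:shift}
Let $H\subset\Omega$ be a finite-dimensional space of smooth paths. Suppose that
$h:\Omega\to H$ has supremum and Lipschitz constant at most $\theta$. Then the total
variation distance between the laws of $W+h(W)$ and $W$ is at most $C_H\theta$.
\end{lemma}

\begin{proof}
We may assume that $\theta$ is small. Let $(f_i)$ be a basis of $H$ that is
orthonormal in the Cameron--Martin space. Write $W=\sum_i\gamma_if_i+W^\perp$, where
$\gamma$ is a standard Gaussian vector independent of $W^\perp$. Let $\varrho$ be
the density of $\gamma$.

For fixed $W^\perp$, the shift acts on $\gamma$ by a map $T$ such that
$T-\mathrm{id}$ has supremum and Lipschitz constant $O(\theta)$. So $T$ is a
bi-Lipschitz bijection, and $\det DT=1+O(\theta)$ almost everywhere. By the change
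of variables formula, the conditional total variation distance is at most
\[
\int\big|\varrho(\gamma)-\varrho(T\gamma)\det DT(\gamma)\big|\,\d\gamma
\le C\theta\int(1+|\gamma|)e^{|\gamma|}\varrho(\gamma)\,\d\gamma\le C_H\theta .
\]
Averaging over $W^\perp$ proves the lemma.
\end{proof}

\end{document}
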